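# The algebraic growth of the plane Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_d$ be the number of irreducible components of the variety of plane Cremona transformations of degree $d$. We give an explicit formula for $\ln N_d$ with error $O((\ln d)^3)$. It shows that $\ln\ln N_d/\sqrt{\ln d}\to\sqrt{\ln 2}$, which closes the gap left by Calabri, Cantat, Massarenti, Maucourant and Mella. It also shows that $2^{-\sqrt{\log_2 d}}\ln N_d$ oscillates between $\sqrt2\ln(27/4)$ and $4\ln 2$. The proof is built on the greedy Jonquières algorithm of Blanc and Furter.

## 1. Introduction

We work over an algebraically closed field of characteristic zero. The birational maps of $\mathbb P^2$ of degree $d$ form an algebraic variety $\mathrm{Bir}(\mathbb P^2)_d$. Let $N_d$ be its number of irreducible components, and put $N_{\le d}=N_1+\dots+N_d$.

The *homaloidal type* of a map is its degree together with the multiset of multiplicities of its base points. Sending a component to the type of its general member is a bijection from the components onto the types of degree $d$ ([BCM]; see [BC, Prop. 3.11]). This is our only use of the characteristic.

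### Previous results

Calabri, Cantat, Massarenti, Maucourant and Mella [CCMMM] introduced the problem of determining the growth of these numbers, which they call the *algebraic growth* of the Cremona group. Their Theorem B states that
$$\sqrt{\ln 2}-o(1)\le \frac{\ln\ln N_{\le d}}{\sqrt{\ln d}}\le 2\sqrt{\ln 2}+o(1),\qquad 
\sqrt{\ln 2}\le\limsup_{d\to\infty} \frac{\ln\ln N_{d}}{\sqrt{\ln d}}\le 2\sqrt{\ln 2}.$$
To my knowledge these are the best published bounds. They leave open whether the limits exist, what their values are, and whether the lower bound holds in each individual degree. The computations in [CCMMM], for $d\le 249$, reach a ratio near $1.35$, which is closer to the upper bound.

### New results

Put $t=\sqrt{\log_2 d}$ and $g(x)=-\ln(1-e^{-x})$. Define
$$\Psi_k(d)=\min_{\beta>0}\Big\{2k\beta\, d^{1/k}+\sum_{i=1}^k\binom ki g(\beta i)\Big\},$$
$$K(d)=\{\lfloor t\rfloor+1,\lfloor t\rfloor+2\},\qquad \Psi(d)=\max_{k\in K(d)}\Psi_k(d).$$

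**Theorem 1.** *As $d\to\infty$, both $\ln N_d$ and $\ln N_{\le d}$ equal $\Psi(d)+O((\ln d)^3)$.*

The main term has order $2^t$, which exceeds every power of $\ln d$. To describe it, let $\|t\|$ be the distance from $t$ to the nearest integer, and put
$$h(\lambda)=(1+\lambda)\ln(1+\lambda)-\lambda\ln\lambda,\qquad \psi(\lambda)=2h(\lambda)/\sqrt\lambda .$$

**Corollary 2.** *We have $\ln N_d=\big(\psi(4^{\|t\|})+O(1/t)\big)\,2^t$. In particular*
$$\ln\ln N_d=\sqrt{\ln2\,\ln d}+O(1),$$
$$\liminf_{d\to\infty}\frac{\ln N_d}{2^t}=\sqrt2\,\ln\frac{27}4=2.700\ldots,\qquad \limsup_{d\to\infty}\frac{\ln N_d}{2^t}=4\ln 2=2.772\ldots$$
*The same holds for $N_{\le d}$.*

**Corollary 3.** *There is a constant $C$ such that $N_{d'}>N_{\le d}$ whenever $d$ is large and $d'\ge(1+Ct^72^{-t})\,d$.*

The *length* of a nonlinear Cremona map is the least number of Jonquières maps of which it is a product [BF].

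**Theorem 4.** *There is $\gamma>0$ such that, for large $d$ and for all but a proportion $\exp(-\gamma2^t/t)$ of the components of $\mathrm{Bir}(\mathbb P^2)_d$, the general member has length in $K(d)$. If $\|t\|\le\frac12-\varepsilon$ and $d\ge d_0(\varepsilon)$, then outside such a proportion the length is one plus the integer nearest to $t$.*

### Method

The key idea of Blanc and Furter [BF] is to reduce a homaloidal type greedily by Jonquières involutions, keeping track of the *comultiplicity*, which is the degree minus the largest multiplicity. They use this to compute the length of one map. We use it to encode all types.

A step with $2s$ simple base points multiplies the comultiplicity by at least $s-4$. Small steps involve few points in total. Every other multiplicity is determined by the set of large steps in which its point takes part. We are thus led to count multisets of subsets of $\{1,\dots,k\}$ that cover each element about $2d^{1/k}$ times. The oscillation in Corollary 2 arises because $k$ must be an integer.

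For the lower bound we split blocks of equal multiplicities repeatedly, an idea that also underlies [CCMMM]. The new points are to obtain the full count and to reach each degree exactly. Counting by means of independent geometric variables is a standard device; see [F, BH].

**Conventions.** The number $d$ is large. Implied constants are absolute, and $\gamma$ denotes a positive absolute constant that may change from line to line. We write $[k]=\{1,\dots,k\}$. Sums over $v$ run over the nonempty subsets of $[k]$, and $x(v)=\sum_{j\in v}x_j$. A *family* is a collection $n=(n_v)$ of nonnegative integers indexed by these subsets.

## 2. The greedy chain

Fix an infinite set of labels, called points. A *class* $a$ is a homaloidal type whose multiplicities $m_q(a)$ are placed at distinct points $q$; all other points have multiplicity $0$. We use the following facts from [BF, §§2.2, 2.3, 3.1].

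**(F1)** A class of degree $e$ satisfies $\sum m_q=3e-3$, $\sum m_q^2=e^2-1$, and $m_q+m_{q'}\le e$ for $q\ne q'$. If $e\ge2$, its three largest multiplicities have sum greater than $e$.

**(F2)** Let $a$ be a class of degree $e$. Let $p$ be a point, let $\Delta\not\ni p$ be a set of $2s$ points, and put $c=e-m_p$. There is a class $\iota_{p,\Delta}(a)$ with degree and multiplicities
$$e'=e+sc-\sum_{q\in\Delta}m_q,\qquad m'_p=e'-c,\qquad m'_q=c-m_q\quad(q\in\Delta),$$
and with all other multiplicities unchanged. The operation $\iota_{p,\Delta}$ is an involution.

Suppose $e\ge 2$. List points so that $m_p\ge m_{q_1}\ge m_{q_2}\ge\cdots$, including all those of positive multiplicity, and put $c=e-m_p\geq 1$. Let $s$ be the largest integer with $m_{q_{2s-1}}+m_{q_{2s}}>c$; it exists by (F1). Put $\Delta=\{q_1,\dots,q_{2s}\}$. Then $\iota_{p,\Delta}(a)$ has smaller degree than $a$. It is a *predecessor* of $a$ in the sense of [BF, §3.2].

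Iterating gives a chain $a_0,a_1,\dots,a_\ell=a$, in which $a_0$ has degree $1$ and $a_{i-1}$ is the predecessor of $a_i$. By [BF, Theorem 1], $\ell$ is the length of any map of type $a$.

Let $d_i$ be the degree of $a_i$, and let $p_i,\Delta_i,s_i,c_i$ be the data of the step between $a_i$ and $a_{i-1}$. Thus
$$a_i=\iota_{p_i,\Delta_i}(a_{i-1}),\qquad c_i=d_i-m_{p_i}(a_i)=d_{i-1}-m_{p_i}(a_{i-1}),\qquad c_1=1 .$$
Set $c_0=0$ and $c_{\ell+1}=d_\ell$. We say that step $i$ *involves* the points of $\{p_i\}\cup\Delta_i$.

**Lemma 5.** *The following hold for $1\le i\le \ell$, and (a) also holds for $i=\ell+1$.*

- (a) $c_i\ge\frac23d_{i-1}$.
- (b) $c_{i+1}\ge\max(1,s_i-4)\,c_i$.
- (c) $c_{i+1}\ge\frac23(2c_i-c_{i-1})$.
- (d) *If $d_{i-1}>\frac78d_i$, then every point involved in step $i$ has multiplicity greater than $d_i/6$ in $a_i$.*

*Proof.* (a) The cases $i=1$ and $i=\ell+1$ are trivial. For $2\le i\le\ell$, we claim that
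$$m_q(a_{i-1})+m_{q'}(a_{i-1})\le c_i\qquad\text{for distinct }q,q'\ne p_i.$$
If $q,q'\in\Delta_i$, this holds because their multiplicities in $a_i$ have sum greater than $c_i$. If neither is in $\Delta_i$, it follows from the maximality of $s_i$. If only $q$ is in $\Delta_i$, it follows from $m_q(a_i)\ge m_{q'}(a_i)$.

So in $a_{i-1}$ every triple containing $p_i$ has total multiplicity at most $d_{i-1}$. By (F1), $p_i$ lies in no triple of largest multiplicities. Hence $p_i\ne p_{i-1}$, and the claim gives $m_{p_i}(a_{i-1})\le c_i/2$. Thus $d_{i-1}\le\frac32c_i$.

(b) The point $p_i$ has maximal multiplicity in $a_i$, so $c_{i+1}\ge c_i$. For $i<\ell$ we have $p_{i+1}\neq p_i$, so (F1) gives $m_{p_{i+1}}(a_i)\le c_i$. Thus $c_{i+1}\ge d_i-c_i$, which is also true for $i=\ell$. Finally, (F2), (F1) and (a) give
$$d_i\ge d_{i-1}+s_ic_i-3d_{i-1}\ge(s_i-3)c_i .$$

(c) Some $q\in\Delta_i$ satisfies $m_q(a_{i-1})\le c_{i-1}$: take any $q\ne p_{i-1}$ if $i\geq 2$, and any $q$ if $i=1$. Then
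$$c_i-c_{i-1}\le m_q(a_i)\le m_{p_i}(a_i)=d_i-c_i.$$
Now apply (a) to $i+1$.

(d) By (a), $c_i>\frac7{12}d_i$. In $a_i$, the smallest multiplicity involved is
$$m_{q_{2s_i}}>c_i-m_{q_{2s_i-1}}\ge c_i-m_{p_i}=2c_i-d_i>d_i/6.\qquad\square$$

Put $H=2^t/t^6$. For a class of degree at most $d$, call step $i$ *heavy* if $s_i\ge H$, and *light* otherwise. Let $E$ consist of all the points $p_i$ and all the points involved in light steps.

**Lemma 6.** $|E|=O(2^t/t^4)$.

*Proof.* Call step $i$ *slow* if $d_{i-1}>\frac78d_i$. There are $O(t^2)$ steps that are not slow, and each contributes at most $2H+1$ points to $E$.

Split the slow steps into maximal runs of consecutive steps on which $\lfloor\log_2d_i\rfloor$ is constant. There are $O(t^2)$ runs. Consider a run ending at step $j$, and a point $q$ involved in it. If $i$ is the last step of the run that involves $q$, then Lemma 5(d) gives
$$m_q(a_j)=m_q(a_i)>d_i/6>d_j/12.$$
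By (F1), each run therefore involves fewer than $36$ points. $\square$

## 3. The main term

The functions $g$ and $g''$ are positive and decreasing, and
$$-g'(x)=\frac1{e^x-1}\le\frac1x,\qquad g''(x)=\frac1{4\sinh^2(x/2)}\le\frac1{x^2}. \tag{1}$$
Only an exponentially small proportion of the subsets of $[k]$ have fewer than $k/4$ elements. Hence
$$\sum_v|v|^{-r}=O(2^k/k^r)\qquad(r=1,2).\tag{2}$$
The strictly convex function $b\mapsto\lambda b+g(b)$ has minimum $h(\lambda)$, attained at $b=\ln(1+1/\lambda)$.

We have $\psi(1/\lambda)=\psi(\lambda)$, and $\psi$ is strictly decreasing on $[1,\infty)$. Indeed,
$$-\lambda^{3/2}\psi'(\lambda)=\ln(1+\lambda)-\lambda\ln(1+1/\lambda).$$
This vanishes at $1$, and its derivative $\frac2{1+\lambda}-\ln(1+\frac1\lambda)$ is positive for $\lambda\ge1$. We record that
$$\psi(1)=4\ln2,\qquad \psi(2)=\sqrt2\ln\tfrac{27}4>2.7,\qquad\psi(4)<2.51 .$$

For real $d$, put $A=d^{1/k}$ and $\lambda=4A/2^k$. Since $t^2/k=2t-k+(t-k)^2/k$,
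$$\lambda=4^{1+t-k}\,2^{(t-k)^2/k},\qquad 2^k\sqrt\lambda=2^{t+1}\,2^{(t-k)^2/(2k)}.\tag{3}$$

**Lemma 7.** *Let $d$ be real and $|k-t|\le3$. Then $A\asymp2^k$. The minimizer $\beta$ in the definition of $\Psi_k(d)$ is unique and satisfies $\beta\asymp1/k$. Moreover*
$$-\sum_{v\ni j}g'(\beta|v|)=2A\qquad(j\in[k]),\tag{4}$$
$$\frac{\partial\Psi_k}{\partial\ln d}=2\beta A\asymp 2^t/t,\tag{5}$$
$$\Psi_k(d)=2^kh(\lambda)+O(2^t/t)=\big(\psi(4^{1+t-k})+O(1/t)\big)2^t.\tag{6}$$

*Proof.* By (3), $\lambda\asymp1$. The function being minimized is strictly convex and tends to infinity at both ends of $(0,\infty)$. Its critical point equation is (4), by symmetry in $j$. Differentiating at the critical point gives the equality in (5).

Write $\beta=2b/k$, and let $Y=2|v|/k$ for a uniformly random subset $v\subseteq[k]$. The function being minimized is
$$2^k\big(\lambda b+\mathbb E[\,g(bY);\,v\neq\emptyset\,]\big).$$
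The variable $Y$ has mean $1$ and variance $1/k$. The event $Y<3/4$ has exponentially small probability. For $b\asymp 1$ and $v\ne\emptyset$ we have $g(bY)=O(\ln k)$. So by Taylor's formula the expectation is $g(b)+O(1/k)$, uniformly for $b\asymp1$.

Put $b_0=\ln(1+1/\lambda)$, and compare the values at $b_0/2$, $b_0$ and $2b_0$. By convexity the minimizing $b$ lies in $[b_0/2,2b_0]$. The minimum is therefore $2^k(h(\lambda)+O(1/k))$, and (3) gives the rest. $\square$

In particular,
$$\Psi(d)=\big(\psi(4^{\|t\|})+O(1/t)\big)2^t\ \ge\ 2.7\cdot2^t.\tag{7}$$

## 4. The upper bound

Let $M(s_1,\dots,s_k)$ be the number of families with $\sum_{v\ni j}n_v\le2s_j$ for all $j$. Lemma 5 controls only the product of the $s_j$. The next proposition shows that the bound for equal $s_j$ holds in general.

**Proposition 8.** *Let $D\in[d/2,2d]$. Suppose $s_1,\dots,s_k\ge H$ and $\prod s_j\le D$, and put $M=M(s_1,\dots,s_k)$. If $k\in K(d)$, then $\ln M\le\Psi_k(D)$. Otherwise $\ln M\le2.6\cdot2^t$.*

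*Proof.* For finitely many weights $\theta_v>0$, the number of nonnegative integer solutions of $\sum\theta_vn_v\le B$ is at most
$$\sum_n e^{B-\sum\theta_vn_v}=\exp\Big(B+\sum g(\theta_v)\Big).\tag{8}$$

Each $n_v$ is at most $4d$, so it has $\exp(O(t^2))$ possible values. If $k\le t-3\log_2t$, this already gives $\ln M=O(2^t/t)$. On the other hand, $H^k\le 2d$ forces $k\le t+7\log_2t$. So we may assume that $k$ lies between these two bounds.

Put $A=D^{1/k}$, $\lambda=4A/2^k$ and $b=\ln(1+1/\lambda)$. By (3), applied to $D$,
$$\lambda\sim4^{1+t-k},\qquad 2^k\sqrt\lambda\sim2^{t+1}.$$

*Step 1: a bound for all $(s_j)$.* Put $x_j=A/s_j$. Then $\prod x_j\ge1$ and $x_j\le t^{10}$. Define
$$y_j=\min(x_j,\sqrt t),\qquad T=\sum y_j,\qquad\rho_j=y_j-1-\ln x_j .$$
We have $\rho_j\ge0$ for all $j$, and $\rho_j\ge y_j/2$ whenever $y_j\ge6$. Also $\sum\rho_j\le T-k$. Thus $\xi=1-k/T$ lies in $[0,1)$, and
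$$V:=\frac{\sum y_j^2}{T^2}\le\frac{36k+2\sqrt t\,(T-k)}{T^2}=O\Big(\frac1t+\frac\xi{\sqrt t}\Big).$$

Put $Y_v=2y(v)/T$. Every family counted by $M$ satisfies
$$\sum_vn_vY_v\le\frac4T\sum_jy_js_j\le\frac{4Ak}T=\lambda2^k(1-\xi).\tag{9}$$
For a uniformly random subset $v\subseteq [k]$, the variable $Y_v$ has mean $1$ and variance $V$. Hoeffding's inequality gives
$$\Pr(Y_v<3/4)\le e^{-1/(32V)}\le e^{-\gamma\sqrt t}.$$
Hence the coordinates $n_v$ with $Y_v<3/4$ have $\exp(O(2^t/t))$ possible values altogether.

For $Y\ge3/4$, Taylor's formula gives
$$g(bY)\le g(b)+bg'(b)(Y-1)+\tfrac12b^2g''(3b/4)(Y-1)^2 .$$
The right side is positive for $Y<3/4$ as well. By (1), $b^2g''(3b/4)=O(e^{-b/2})=O(\sqrt\lambda)$. Summing the right side over all subsets of $[k]$, we get
$$\sum_{Y_v\ge3/4}g(bY_v)\le2^kg(b)+O(2^tV).$$
Now apply (8) and (9), with $\theta_v=bY_v$, to the coordinates with $Y_v\ge 3/4$. This gives
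$$\ln M\le2^kh(\lambda)-\xi b\lambda2^k+O\Big(2^t\Big(\frac1t+\frac\xi{\sqrt t}\Big)\Big).\tag{10}$$

If $k\notin K(d)$, then $|1+t-k|\ge1$. So (10) is at most $(\psi(4)+o(1))2^t$, as required.

If $k\in K(d)$, then $b\lambda2^k\asymp2^t$. By (6) and (10),
$$\ln M\le\Psi_k(D)-\gamma\xi2^t+O(2^t/t).$$
This proves the proposition unless $\xi=O(1/t)$, that is, unless $T-k=O(1)$.

*Step 2: the case $k\in K(d)$ and $T-k=O(1)$.* Now every $\rho_j$ is $O(1)$, so $y_j=x_j\asymp1$. Put $z_j=x_j-1$ and $Z=\sum z_j=T-k$. Then
$$0\le Z=O(1),\qquad \sum z_j^2=O\Big(\sum\rho_j\Big)=O(Z).$$
Every family counted by $M$ satisfies $\sum_vn_v\,x(v)\le2kA$. Let $\beta$ be the minimizer for $\Psi_k(D)$. By (8), Taylor's formula, (1) and (4),
$$\ln M\le2k\beta A+\sum_vg(\beta x(v))\le\Psi_k(D)-2\beta AZ+O\Big(\sum_v\frac{z(v)^2}{|v|^2}\Big).$$

Put $\alpha_1=\sum_{v\ni1}|v|^{-2}$ and $\alpha_2=\sum_{v\supseteq\{1,2\}}|v|^{-2}$. By symmetry, the last sum equals $\alpha_2Z^2+(\alpha_1-\alpha_2)\sum z_j^2$. By (2), this is $O(2^kZ/k^2)$. Since $\beta A\asymp2^k/k$, the term $-2\beta AZ$ absorbs it. $\square$

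Fix one greedy chain for each type of degree at most $d$. Call the type *regular* if all its steps are heavy and its length lies in $K(d)$.

**Proposition 9.** *Among the types of degree at most $d$:*

- (a) *for $k\in K(d)$, at most $\exp(\Psi_k(d)+O(t^6))$ are regular of length $k$;*
- (b) *at most $\exp(\Psi(d)-\gamma2^t/t)$ are not regular.*

*Proof.* Let $i_1<\dots<i_k$ be the heavy steps. Lemma 5(b) gives $\prod_j(s_{i_j}-4)\le d$. Hence $k=O(t)$ and
$$\prod_js_{i_j}\le d\,(1-4/H)^{-k}=d\,\big(1+O(t^72^{-t})\big).\tag{11}$$

Let $n_v$ be the number of points $q\notin E$ with $\{j:q\in\Delta_{i_j}\}=v$. This family is among those counted by $M(s_{i_1},\dots,s_{i_k})$. The final multiplicity of such a point is obtained from $0$ by applying the maps $x\mapsto c_{i_j}-x$, for $j\in v$ in increasing order. So the type is determined by three pieces of data:

1. the number $k$ and the pairs $(c_{i_j},s_{i_j})$, for which there are $\exp(O(t^3))$ choices;
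2. the multiset of multiplicities on $E$;
3. the family $(n_v)$.

(a) Here $|E|\le k$, so item 2 has $\exp(O(t^3))$ choices. By Proposition 8, (11) and (5), item 3 has at most $\exp(\Psi_k(d)+O(t^6))$ choices.

(b) By Lemma 6, items 1 and 2 have $\exp(O(2^t/t^2))$ choices. If $k\notin K(d)$, we conclude by Proposition 8 and (7).

If $k\in K(d)$, there is a first light step $i$. Either $i=1$ and $c_{i-1}=0$, or step $i-1$ is heavy and $c_{i-1}\le c_i/(H-4)$. In both cases Lemma 5(c) gives $c_{i+1}\ge(\frac43-o(1))c_i$. This extra factor improves (11) to $\prod_js_{i_j}\le0.8\,d$. By Proposition 8 and (5), item 3 then has at most
$$\exp\Psi_k(0.8\,d)\le\exp(\Psi(d)-\gamma2^t/t)$$
choices. This saving outweighs the choices for items 1 and 2. $\square$

## 5. The lower bound in every degree

**Proposition 10.** *If $d$ is a large integer and $|k-t|\le3$, then $\ln N_d\ge\Psi_k(d)-O(t^6)$.*

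Throughout this section, $A=d^{1/k}\asymp2^k$ and $\beta\asymp 1/k$ are as in Lemma 7.

### 5.1. From families to types

For $0\le i<j\le k$, say that $v$ *separates* $i$ and $j$ if $|v\cap\{i+1,\dots,j\}|$ is odd. For a family $n$, put
$$\delta_{ij}(n)=\tfrac12\sum_{v\text{ separates }i,j}n_v .$$
For any integer array $\delta=(\delta_{ij})_{0\le i<j\le k}$, define $u_0=1$ and
$$u_j=1+\sum_{i<j}(\delta_{ij}-1)u_i,\qquad e_j=u_0+\dots+u_j=1+\sum_{i<j}\delta_{ij}u_i.\tag{12}$$

**Lemma 11.** *Suppose that $\delta=\delta(n)$ is integral. Then there is a class of degree $e_k$ whose multiplicities are $u_1,\dots,u_k$ together with, for each $v$, $n_v$ copies of*
$$m(v)=\sum_{i<k:\ v\text{ separates }i,k}u_i .$$
*If $u_j>u_0+\dots+u_{j-1}$ for all $j\geq 1$, then distinct families with this array $\delta$ give distinct types.*

*Proof.* Take $n_v$ points labelled $v$ for each $v$, and $k$ further points $p_1,\dots,p_k$. Let $\Delta_j$ be the set of points whose label contains $j$. Its cardinality $2\delta_{j-1,j}$ is even. Starting from the class $a_0$ of degree $1$, put $a_j=\iota_{p_j,\Delta_j}(a_{j-1})$.

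We claim that $a_j$ has degree $e_j$ and multiplicity $u_i$ at $p_i$ for $1\le i\le j$. We also claim that its multiplicity at a point labelled $v$ is the sum of the $u_i$ over those $i<j$ that $v$ separates from $j$.

Assume this for $j-1$. The point $p_j$ has multiplicity $0$ in $a_{j-1}$, so (F2) applies with $c=e_{j-1}=\sum_{i<j}u_i$. In passing from $j-1$ to $j$, the set of separated indices is unchanged if $j\notin v$. If $j\in v$, it is replaced by its complement in $\{0,\dots,j-1\}$. This proves the claim at the labelled points.

Let $e$ be the degree of $a_j$. Then $p_j$ has multiplicity $e-e_{j-1}$, so the multiplicities at $p_1,\dots,p_j$ have sum $e-1$. By (F1),
$$3(e-1)=(e-1)+2\sum_{i<j}\delta_{ij}u_i.$$
Thus $e=e_j$, which completes the induction.

For the last assertion, note that the $u_i$ depend only on $\delta$ and have distinct subset sums. A set $v$ is determined by the indices that it separates from $k$. So the numbers $m(v)$ are positive and distinct. After removing one copy of each of $u_1,\dots,u_k$ from the type, we can read off every $n_v$. $\square$

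### 5.2. Prescribing the degree

Suppose that an array satisfies $\delta_{ij}=O(A)$ and $\delta_{j-1,j}=A+O(k\sqrt A)$. Then
$$u_j=(\delta_{j-1,j}+O(1))\,u_{j-1},\qquad e_k=(1+O(k/A))\prod_{j=1}^k\delta_{j-1,j}.\tag{13}$$
To see this, suppose inductively that $u_i\ge(A/2)u_{i-1}$ for $1\le i<j$. Then $\sum_{i\le j-2}u_i\le4u_{j-1}/A$. So (12) gives the first formula with a uniform constant, and the induction continues. The second formula follows from the first.

**Lemma 12.** *Let $\mu_{ij}=O(A)$ be real numbers with $\mu_{j-1,j}=A$. There is an integer array with $\delta_{ij}=\mu_{ij}+O(k\sqrt A)$ and $e_k=d$.*

*Proof.* Put $\sigma=\sqrt A$. Start with
$$\delta_{ij}=\lfloor\mu_{ij}\rfloor\quad(j-i\ge2),\qquad\delta_{j-1,j}=\lfloor A-\sigma\rfloor\quad(j\le k-2).$$
It remains to choose $P=\delta_{k-2,k-1}$ and $R=\delta_{k-1,k}$.

*A first approximation.* Put $U=u_{k-2}$. By (12) and the first formula of (13) for $j\le k-2$,
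$$U=A^{k-2}\Big(1-\frac{k-2}\sigma+O\Big(\frac{k^2}A\Big)\Big),\qquad e_k=\big(R(P+\kappa)+\kappa'\big)U.$$
Here $\kappa=O(1)$ and $\kappa'=O(A)$ do not depend on $P$ or $R$. Put
$$Q=d/U-\kappa'=A^2+(k-2)A\sigma+O(k^2A).$$
Let $w$ be the least integer $\ge A$ with $w(w+\kappa)\ge Q$. Then $w=A+k\sigma/2+O(\sigma)$, and
$$r=\Big\lfloor\sqrt{w(w+\kappa)-Q}\Big\rfloor=O(\sigma).$$
Take $P=w-r$ and $R=w+r$. Both equal $A+k\sigma/2+O(\sigma)$, and
$$R(P+\kappa)=w(w+\kappa)-r^2+\kappa r=Q+O(\sigma).$$
Thus $d-e_k=O(\sigma U)$.

*The exact correction.* Add integers $x_j$ to $\delta_{j,k-1}$ for $j\le k-3$, and integers $y_j$ to $\delta_{jk}$ for $j\le k-2$. This leaves $u_0,\dots,u_{k-2}$ and $R$ unchanged. It changes $e_k$ by exactly
$$\sum_j x_jRu_j+\sum_j y_ju_j .$$
For $0\le j\le k-3$, put $u_j'=Ru_j-u_{j+1}$. By (13),
$$u'_j=(R-A+\sigma+O(1))u_j\asymp k\sigma u_j.$$
Therefore the sequence of integers
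$$1=u_0<u_0'<u_1<u_1'<\dots<u'_{k-3}<u_{k-2}=U$$
has consecutive ratios $O(k\sigma)$. Successive division with remainder writes $d-e_k$ as an integer combination of these numbers, with coefficients $O(k\sigma)$. Expanding the $u'_j$ gives integers $x_j,y_j=O(k\sigma)$ that make $e_k=d$. $\square$

### 5.3. Prescribing the array

Let the $n_v$ be independent geometric random variables, with $\Pr(n_v=r)$ proportional to $e^{-\beta|v|r}$ for $r\geq 0$. The mean of $n_v$ is $-g'(\beta|v|)$ and its variance is $g''(\beta|v|)$. Put $\mu_{ij}=\mathbb E\,\delta_{ij}(n)$. By (4), (1) and (2),
$$\mu_{j-1,j}=A,\qquad\mu_{ij}=O(A),\qquad\sum_v\operatorname{Var}n_v=O(2^k).\tag{14}$$

**Lemma 13.** *If $\delta$ is an integer array with $\delta_{ij}=\mu_{ij}+O(k2^{k/2})$, then $\Pr(\delta(n)=\delta)\ge\exp(-O(k^6))$.*

*Proof.* We construct independent switches, each of which changes exactly one entry of the array.

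Write $+$ for symmetric difference, and put $f_i=\{i,i+1\}\cap[k]$ for $0\le i\le k$. Separation is additive modulo $2$, and $f_i$ separates exactly the pairs that contain $i$. An *$(i,j)$-block* is a coset of $\{\emptyset,f_i,f_j,f_i+f_j\}$. It splits into two *halves*,
$$\{v,\ v+f_i+f_j\}\qquad\text{and}\qquad\{v+f_i,\ v+f_j\}.$$
Both sets in one half separate $i$ and $j$, and neither set in the other half does. Any other pair of indices is separated by equally many sets in the two halves.

For each pair $i<j$, choose $\lfloor2^k/(32k^2)\rfloor$ $(i,j)$-blocks. We require all chosen blocks to be disjoint and to contain only sets of size at least $k/4$. They can be chosen one at a time: at most $2^k/8+o(2^k)$ sets are ever forbidden, while each pair has $2^k/4$ disjoint blocks.

Call a chosen block *active* if $n_v=1$ on one half and $n_v=0$ on the other. Since $\beta|v|\asymp1$ on the chosen blocks, they are active independently, each with probability at least $\gamma$. Switching the state of an active $(i,j)$-block changes $\delta_{ij}(n)$ by $\pm1$ and changes no other entry. Since
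$$\sum_v|v|\,n_v=2\sum_j\delta_{j-1,j}(n),\tag{15}$$
the probabilities of its two states have ratio $1$ or $e^{\pm2\beta}$.

Let $\delta'_{ij}$ be the contribution to $\delta_{ij}(n)$ of the sets that are not singletons. Let $\mathcal F$ record which blocks are active, together with the values $n_v$ for all non-singletons outside active blocks. Given $\mathcal F$, we have
$$\delta'_{ij}=\text{constant}+X_{ij},$$
where the $X_{ij}$ are independent binomial variables. The number of trials of $X_{ij}$ is the number $L_{ij}$ of active blocks chosen for $(i,j)$. Its success probability lies in $[\frac13,\frac23]$.

By (14), $\mathbb E(\delta'_{ij}\mid\mathcal F)$ has variance $O(2^k)$. Its mean is $\mu_{ij}+O(k^2)$. Apply Chebyshev's inequality to these variables and to the $L_{ij}$, and take a union bound. With probability at least $1/2$, all pairs satisfy
$$L_{ij}\ge\gamma2^k/k^2,\qquad\mathbb E(\delta'_{ij}\mid\mathcal F)=\mu_{ij}+O(k2^{k/2}).$$
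Fix such an outcome of $\mathcal F$.

The singleton variables are independent of all the others. With probability at least $(\gamma/k)^k$, each $n_{\{j\}}$ takes the value in $\{0,1\}$ that makes $\delta_{j-1,j}(n)$ an integer. All entries are then integers, because
$$2\delta_{ij}(n)\equiv\sum_{i<l\le j}2\delta_{l-1,l}(n)\pmod 2.$$

The event $\delta(n)=\delta$ now asks each $X_{ij}$ to take one prescribed integer value. This value is within $O(k2^{k/2})=o(L_{ij})$ of the mean, so it lies in $[0,L_{ij}]$. For $X\sim\mathrm{Bin}(L,p)$ and an integer $0\le r\le L$, we have
$$\Pr(X=r)\ge\frac1{L+1}\exp\Big(-\frac{(r-Lp)^2}{Lp(1-p)}\Big).$$
This standard bound follows by comparison with $\mathrm{Bin}(L,r/L)$, whose mode is $r$, using $\ln x\le x-1$. So each of the $O(k^2)$ independent conditions has probability at least $\exp(-O(k^4))$. $\square$

### 5.4. Proof of Proposition 10

Apply Lemma 12 to the means in (14). This gives an array $\delta$ with $e_k=d=A^k$. By (13) and the inequality of arithmetic and geometric means,
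$$\sum_j\delta_{j-1,j}\ge kA-O(k).$$
By (15), every family with array $\delta$ has probability
$$\exp\Big(-2\beta\sum_j\delta_{j-1,j}-\sum_vg(\beta|v|)\Big)\le\exp\big(-\Psi_k(d)+O(1)\big).$$
By Lemma 13, there are therefore at least $\exp(\Psi_k(d)-O(k^6))$ such families. By (13) and Lemma 11, they give distinct homaloidal types of degree exactly $d$. $\square$

## 6. Proofs of the main results

**Theorem 1.** Propositions 9 and 10 give
$$\Psi(d)-O(t^6)\le\ln N_d\le\ln N_{\le d}\le\Psi(d)+O(t^6),$$
and $t^6=(\log_2d)^3$. $\square$

**Corollary 2.** Combine Theorem 1 with (7). As $d$ runs through the integers, $t$ tends to infinity with increments tending to $0$. So every point of $[0,\frac12]$ is a limit point of $\|t\|$. The limit points of $2^{-t}\ln N_d$ therefore fill the interval $[\psi(2),\psi(1)]$. $\square$

**Corollary 3.** Suppose first that $d'\le2d$, and choose $k\in K(d)$ with $\Psi_k(d)=\Psi(d)$. Proposition 10, (5) and Theorem 1 give
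$$\ln N_{d'}-\ln N_{\le d}\ge\gamma\,\frac{2^t}t\,\ln\frac{d'}d-O(t^6).$$
This is positive if $C$ is large enough. If $d'>2d$, apply the first case with $\lceil d'/2\rceil$ in place of $d$. $\square$

**Theorem 4.** By Propositions 9(b) and 10, all but a proportion $\exp(-\gamma2^t/t)$ of the types of degree $d$ are regular. Regular types have length in $K(d)$.

Suppose now that $\|t\|\le\frac12-\varepsilon$. Let $k_0$ be one plus the integer nearest to $t$, and let $k_1$ be the other element of $K(d)$. Then
$$|1+t-k_0|\le\tfrac12-\varepsilon,\qquad |1+t-k_1|\ge\tfrac12+\varepsilon.$$
By (6) and the strict monotonicity of $\psi$, we have $\Psi_{k_1}(d)\le\Psi(d)-\gamma_\varepsilon2^t$ for some $\gamma_\varepsilon>0$ and all large $d$. By Propositions 9(a) and 10, the regular types of length $k_1$ form a proportion at most $\exp(-\gamma_\varepsilon 2^t+O(t^6))$. $\square$
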